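# A short proof of the diversity–multiplexing tradeoff of Decode-or-Quantize-and-Forward

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ksairi, Ciblat, Bianchi and Hachem determined the diversity–multiplexing tradeoff (DMT) and the outage gain of their Decode-or-Quantize-and-Forward (DoQF) relay protocol. We give short, complete proofs of both theorems. The outage event is a union of three simple events. Achievability of the DMT then follows from Markov's inequality, and optimality from exhibiting one box of channel gains inside each event. The proof covers the range of multiplexing gains for which the original preprint omits the optimality argument.

## 1. Known results and what is new

The DMT was introduced by Zheng and Tse [2]. Elia, Vinodh, Anand and Kumar [3] computed it for static non-orthogonal decode-and-forward. Pawar, Avestimehr and Tse [5] showed that a different scheme, quantize-and-map, attains the upper bound 2(1−r) for the half-duplex relay channel.

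DoQF was introduced in [1], whose two results about the protocol are its exact DMT (Theorem 3 there) and its outage gain (Theorem 2 there). I know of no proofs other than those of its authors. Comparisons below refer to the arXiv text of [1]; I have not examined the journal version.

The DMT proof in [1] first states four piecewise outage exponents as functions of the design parameters. They come from Laplace's method and a case analysis of polyhedral regions. The proof then locates the maximizer of their minimum using three further lemmas. Only one of the four exponents is derived in detail, and only for part of the parameter range. Optimality for r > 0.365… is "omitted due to lack of space".

The formulas proved here are those of [1]. What is new is the proof.

- One two-sided estimate of the quantized SNR merges two of the four outage cases and removes the index-decoding condition from them.
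- The exponent for general parameters is never computed, and no maximizer has to be located. We compare arbitrary parameters with the claimed optimum. Either the relay listens at least as long, or it quantizes too coarsely to do better, or its quantization index is lost too often. One box settles each case.
- The same decomposition gives the outage gain in a few lines.

No result of [1]–[5] is assumed. Estimating outage on boxes whose sides are powers of the SNR is standard since [2]. The slot ratio is used as a parameter in [3]. The rescaling in Section 5 is that of [4] and [1]. Section 6 records two necessary qualifications to statements in [1].

## 2. The outage event

Let $G_{02},G_{01},G_{12}$ be the independent source–destination, source–relay and relay–destination power gains. Let $\rho$ be the SNR and $R$ the rate. The relay listens for a fraction $t\in(0,1)$ of the frame. It quantizes with distortion $D=D(\rho)$ and sends the index with power $\phi=\phi(\rho)$. In [1], $t$ and $D$ are called $t_0$ and $\Delta^2$. For constants $\alpha_0,\alpha_1>0$, put

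$$X=\alpha_0\rho G_{02},\qquad Y=\alpha_0\rho G_{01},\qquad Z=\alpha_1\rho G_{12},$$

$$s=1-t,\qquad k=t/s,\qquad K=e^{R/t}.$$

Thus $1/s=1+k$ and $1/t=1+1/k$. Define

$$I_\tau(x,y)=(1-\tau)\log(1+x)+\tau\log(1+x+y),$$

which is nondecreasing in $\tau$, $x$ and $y$. The SNR of the quantized observation is

$$\hat Y=\frac{gY}{g+D},\qquad g=\Big(1-\frac{D}{1+Y}\Big)^+ .$$

When the relay quantizes, $g$ is the quantity $\sqrt\gamma$ of [1]. The protocol has four modes.

| Mode | Condition | Mutual information |
|---|---|---|
| relay decodes | $1+Y>K$ | $I_s(X,Z)$ |
| relay is silent | $1+Y\le\min(K,D)$ | $\log(1+X)$ |
| index is received | $D<1+Y\le K$ and $1+\frac{\phi G_{12}}{1+X}>(K/D)^k$ | $I_t(X,\hat Y)$ |
| index is lost | $D<1+Y\le K$ and $1+\frac{\phi G_{12}}{1+X}\le(K/D)^k$ | $t\log(1+X)$ |

As in [1, Section II], the outage probability $P_o$ is the probability that the mutual information is at most $R$.

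In the silent mode $\hat Y=0$, so the mutual information equals $I_t(X,\hat Y)$. When the index is lost, it is at most $I_t(X,\hat Y)$. Hence **the outage event is exactly $\mathcal A\cup\mathcal B\cup\mathcal C$**, where

$$
\begin{aligned}
\mathcal A&=\{1+Y>K,\ \ I_s(X,Z)\le R\},\\
\mathcal B&=\{1+Y\le K,\ \ I_t(X,\hat Y)\le R\},\\
\mathcal C&=\Big\{1+X\le K,\ \ D<1+Y\le K,\ \ 1+\tfrac{\phi G_{12}}{1+X}\le (K/D)^k\Big\}.
\end{aligned}
$$

All we need about the quantizer is

$$\hat Y\le\frac{Y}{1+D},\qquad 1+\hat Y\ge\frac{1+Y}{1+D}.\tag{1}$$

The first inequality holds because $g\le1$. The second is clear if $g=0$. If $g>0$, it follows from the identity $1+\hat Y=(1+Y)^2/(1+Y+DY)$.

On $\mathcal C$ we have $X\le K$, $Y\le K$ and $G_{12}\le K^{1+k}/(\phi D^k)$. So, if the densities of the gains are bounded on the corresponding intervals,

$$\Pr[\mathcal C]=O\Big(\frac{K^{3+k}}{\rho^2\,\phi D^k}\Big).\tag{2}$$

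## 3. The main theorem

Write $f\mathrel{\dot\le}f'$ if $f\le\rho^{o(1)}f'$ as $\rho\to\infty$, and $f\doteq f'$ if this holds in both directions. As in [1], assume Rayleigh fading, so that the gains are exponential, and

$$R/\log\rho\to r,\qquad D\doteq\rho^\delta,\qquad \phi\doteq\rho^{1+(1-r/t)^+}.$$

Let $\lambda=(1+\sqrt5)/2$, so that $\lambda^2=\lambda+1=2/(3-\sqrt5)$. Put

$$r_1=\frac{2(\sqrt5-1)}{9-\sqrt5}=\frac{2}{1+2\sqrt5},\qquad r_2=\frac{\sqrt5-1}{\sqrt5+1}=\frac1{\lambda^2}=1-\frac1\lambda .$$

For $1/4<r\le r_1$, let $v$ be the unique root in $[1/2,1/\lambda]$ of

$$p(v)=2(1+r)v^3-(4+5r)v^2+2(1+4r)v-4r.$$

Existence and uniqueness are proved below. Define $d^*,t^*,\delta^*$ by the following table.

| Row | Range | $d^*$ | $t^*$ | $\delta^*$ |
|---|---|---|---|---|
| 1 | $r\le 1/4$ | $2(1-r)$ | $1/2$ | $0$ |
| 2 | $1/4<r\le r_1$ | $2-\frac r{1-v}$ | $v$ | $\frac{4r}v+2(1+r)v-2-5r$ |
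| 3 | $r_1<r\le r_2$ | $2-\lambda^2r$ | $1/\lambda$ | $r/t^*$ |
| 4 | $r>r_2$ | $(2-r)(1-r)$ | $\frac1{2-r}$ | $r/t^*$ |

**Theorem A** ([1, Theorem 3]). *Let $0<r<1$.*

*(i) Take $t=t^*$ and $D\doteq\rho^{\delta^*}$, choosing $D=K$ in rows 3 and 4. Then $P_o\mathrel{\dot\le}\rho^{-d^*}$.*

*(ii) For every $t\in(0,1)$, every real $\delta$ and every $D\doteq\rho^\delta$, we have $P_o\mathrel{\dot\ge}\rho^{-d^*}$.*

*Thus the DMT of DoQF is $d^*$, and it is attained at $(t^*,\delta^*)$.*

The endpoints $r=0$ and $r=1$ are treated at the end of the proof.

## 4. Proof of Theorem A

### 4.1. Rewriting the table

Let $\kappa=t^*/(1-t^*)$, and define $\ell$ by

$$d^*=2-2r-\ell .$$

In rows 1–3 we have $1\le\kappa\le\lambda$ and $\ell=r(\kappa-1)$. In row 4 we have $\kappa=1/(1-r)$ and $\ell=r(1-r)$. Since $\lambda(\lambda-1)=1$, every row has $0\le\kappa\ell\le r$, with $\kappa\ell=r$ in rows 3 and 4. Also $r<t^*$, because $r_2<1/2$ and $r(2-r)<1$. Therefore

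$$r+\ell\le r/t^*<1,\quad\text{and } r+\ell=r/t^* \text{ in rows 3 and 4.}\tag{3}$$

The function $h(k)=4+4/k+k-k^2$ decreases strictly on $[1,\lambda]$, from $8$ to $2/r_1$. For any $v\in(0,1)$, with $\kappa=v/(1-v)$ and $\delta^*$ as in row 2, expanding gives

$$p(v)=v(1-v)^2\big(2-rh(\kappa)\big)=v(1-v)\big(r(\kappa-1)-\delta^*\big).$$

So in row 2 the root $v$ exists, is unique, and is characterized by $rh(\kappa)=2$. Moreover, $\delta^*=\ell$ in rows 1 and 2.

For $r\le t$, the right side of (2) is $\rho^{-\psi(k,\delta)+o(1)}$, where

$$\psi(k,\delta)=4+k\delta-(4+k)\frac rt=4+k\delta-r\Big(5+k+\frac4k\Big).$$

Substituting $\ell=r(\kappa-1)$ gives

$$\psi(\kappa,\ell)-d^*=2-rh(\kappa)\quad
\begin{cases}\ge0&\text{in row 1},\\ =0&\text{in row 2},\\ \le0&\text{in row 3}.\end{cases}\tag{4}$$

### 4.2. Achievability

Each $U\in\{X,Y,Z\}$ has density $O(1/\rho)$. Splitting at $U=\rho$ shows that $\mathbb E(1+U)^{-1}=O(\rho^{-1}\log\rho)$. Markov's inequality, independence and Jensen's inequality then give, for $U\in\{Y,Z\}$ and $0<\theta\le1$,

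$$\Pr\big[(1+X)(1+U)^\theta\le M\big]\le M\;\mathbb E\frac1{1+X}\,\Big(\mathbb E\frac1{1+U}\Big)^{\theta}\mathrel{\dot\le}M\rho^{-1-\theta}.\tag{5}$$

Take $t=t^*$, so that $t\ge1/2\ge s$. We show that each of the three events has probability $\mathrel{\dot\le}\rho^{-d^*}$.

**The event $\mathcal A$.** Here $(1+X)^t(1+Z)^s\le e^R$. This implies both

$$(1+X)(1+Z)\le e^{R/s}\qquad\text{and}\qquad(1+X)(1+Z)^{1/k}\le e^{R/t}.$$

By (5), these give the exponents $2-r/s$ and $(1-r)/t$. The first equals $d^*$ in rows 1–3, and the second equals $d^*$ in row 4.

**The events $\mathcal B,\mathcal C$ in rows 1 and 2.** On $\mathcal B$ we have $I_{1/2}(X,\hat Y)\le R$, so (1) gives

$$(1+X)(1+Y)\le(1+D)e^{2R}\doteq\rho^{2r+\ell}.$$

Now (5) gives the exponent $d^*$. For $\mathcal C$, apply (2) and (4).

**The events $\mathcal B,\mathcal C$ in rows 3 and 4.** On $\mathcal B$, (3) gives

$$(1+X)(1+Y)\le e^RK\doteq\rho^{2r+\ell},$$

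and (5) applies again. The event $\mathcal C$ is empty because $D=K$. This proves (i).

### 4.3. Optimality

For $U\in\{X,Y,Z\}$ and real $u\le1$, the exponential law gives

$$\Pr[U\le\rho^u]\doteq\Pr[\rho^u\le U\le2\rho^u]\doteq\rho^{u-1}.$$

Fix any $t$ and $\delta$. In each of three cases we exhibit a box contained in the outage event. Throughout, $\varepsilon>0$ is small and fixed, $\rho$ is large, and we let $\varepsilon\to0$ at the end.

**Case A: $t\ge t^*$.** Let $(x,z)=(0,\,r(1+\kappa))$ in rows 1–3, and $(x,z)=(1-d^*,\,1)$ in row 4. Then

$$0\le x\le z\le1,\qquad t^*x+(1-t^*)z=r,\qquad x+z=2-d^*.$$

For the inequalities, note that $r(1+\kappa)\le r_2\lambda^2=1$ in rows 1–3, and $d^*\le(2-r_2)(1-r_2)=1$ in row 4. Consider the box

$$X\le\rho^{x-\varepsilon},\qquad Z\le\rho^{z-\varepsilon},\qquad 1+Y>K.$$

It lies in $\mathcal A$, since on it

$$I_s(X,Z)\le I_{1-t^*}(X,Z)\le\big(r-(1-t^*)\varepsilon\big)\log\rho+O(1)<R.$$

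As $r<t$, we have $\Pr[1+Y>K]\to1$. So the box has probability $\doteq\rho^{-d^*-2\varepsilon}$.

**Case B: $t<t^*$ and $\delta^+\ge\ell$.** Consider the box

$$X\le\rho^{r-\varepsilon},\qquad Y\le\rho^{r+\ell-\varepsilon}.$$

On it, $1+Y\le K$ by (3). Since $1+D\doteq\rho^{\delta^+}$, (1) gives $\hat Y\le\rho^{r-\varepsilon+o(1)}$. Hence $I_t(X,\hat Y)\le\log(1+X+\hat Y)<R$, and the box lies in $\mathcal B$. Its probability is $\doteq\rho^{-d^*-2\varepsilon}$.

**Case C: $t<t^*$ and $\delta^+<\ell$.** This cannot occur in row 1, where $\ell=0$. Put

$$b=\min(1,r/t),\qquad q=k(r/t-\delta),$$

so that $\phi\doteq\rho^{2-b}$ and $(K/D)^k\doteq\rho^q$. By (3), $b\ge r+\ell>\delta^+$, and in particular $q>0$. Consider the box

$$X,Y\in[\rho^{b-\varepsilon},2\rho^{b-\varepsilon}],\qquad \phi G_{12}\le\rho^{b+q-2\varepsilon}.$$

On it, $1+X\le K$, $D<1+Y\le K$ and $\phi G_{12}/(1+X)\le\rho^{q-\varepsilon}$. So it lies in $\mathcal C$. As $\varepsilon\to0$, the exponent of its probability tends to

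$$m=2(1-b)+\big(2(1-b)-q\big)^+.$$

It remains to show that $m\le d^*$. If the positive part vanishes, then $m=2(1-b)\le2-2r-2\ell\le d^*$. Otherwise $b=r/t<1$ and $m=\psi(k,\delta)$. In this case $k<\kappa$ and $k\delta\le\kappa\ell$.

- In rows 2 and 3, $\kappa<2$ and $k+4/k$ decreases on $(0,2]$. So $\psi(k,\delta)\le\psi(\kappa,\ell)\le d^*$ by (4).
- In row 4, $\kappa\ell=r$ and $k+4/k\ge4$, so $\psi(k,\delta)\le4-8r$. Finally, $d^*-(4-8r)=r^2+5r-2>0$, because $r>r_2>3/8$.

This proves (ii). ∎

**Endpoints.** At $r=1$, the box of Case B with $\ell=0$ shows that every $(t,\delta)$ has exponent $0=d^*$. At $r=0$, meaning a fixed rate $R>0$, Section 4.2 applies unchanged. For the converse, $\mathcal A$ contains $\{X,Z\le\eta,\ 1+Y>K\}$ for a small constant $\eta>0$, and this event has probability of order $\rho^{-2}$. So the DMT formula holds on all of $[0,1]$.

## 5. The outage gain

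Now fix $R>0$ and $t$. Assume only that each $G_{ij}$ has a density with a finite limit $c_{ij}>0$ at $0^+$.

Let $\Omega_\tau=\{(x,y)\in\mathbb R_+^2:I_\tau(x,y)\le R\}$. With $u=1+x$, this is the region $1\le u\le e^R$, $0\le y\le e^{R/\tau}u^{1-1/\tau}-u$. Its area is

$$V(\tau)=\int_1^{e^R}\big(e^{R/\tau}u^{1-1/\tau}-u\big)\,du=\frac12+\frac{e^{2R}}{4\tau-2}-\frac{\tau e^{R/\tau}}{2\tau-1}.$$

At $\tau=1/2$ the integral equals $Re^{2R}-(e^{2R}-1)/2$. The constant called $\xi_{\rm CS\text{-}HD}$ in [1] is

$$\xi=\frac{c_{02}c_{01}}{\alpha_0^2}V(t)+\frac{c_{02}c_{12}}{\alpha_0\alpha_1}V(s).$$

Let $I_{\rm cut}=\min\{I_t(X,Y),I_s(X,Z)\}$. This is the cut-set expression for independent Gaussian inputs of constant power.

**Theorem B** ([1, Theorem 2]). *If $D\to0$ and $\phi^sD^t\to\infty$, then*

$$\lim_{\rho\to\infty}\rho^2P_o=\xi=\lim_{\rho\to\infty}\rho^2\Pr[I_{\rm cut}\le R].$$

*In particular, no protocol whose mutual information is at most $I_{\rm cut}$ has a smaller outage gain than DoQF.*

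The statement in [1] has two more hypotheses. The condition $\phi\to\infty$ follows from ours, and $\phi=o(\rho^2)$ serves only to meet the power constraint.

*Proof.* On bounded sets, $\rho^2$ times the density of $(X,Y)$ tends uniformly to $c_{02}c_{01}/\alpha_0^2$. For $(X,Z)$ the limit is $c_{02}c_{12}/(\alpha_0\alpha_1)$. So $\rho^2\Pr[(X,Y)\in\Omega_t]$ and $\rho^2\Pr[(X,Z)\in\Omega_s]$ tend to the two terms of $\xi$. On the intersection of these two events, $X,Y,Z$ are all bounded, so it has probability $O(\rho^{-3})$. This proves the second equality.

For the first, note that $\mathcal A$ and $\mathcal B$ are disjoint.

- Since $\Pr[1+Y>K]\to1$, independence shows that $\rho^2\Pr[\mathcal A]$ tends to the second term of $\xi$.
- The event $\mathcal B$ contains $\{(X,Y)\in\Omega_t\}$, because $\hat Y\le Y$ and $I_t(X,Y)\ge t\log(1+Y)$. Conversely, on $\mathcal B$ we have $(X,\hat Y)\in\Omega_t$, and $Y-\hat Y\le KD$ by (1). So the region defining $\mathcal B$ exceeds $\Omega_t$ by area at most $e^RKD\to0$. Hence $\rho^2\Pr[\mathcal B]$ tends to the first term of $\xi$.
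- Since $\phi D^k=(\phi^sD^t)^{1/s}\to\infty$, the intervals in (2) shrink to $0$, and $\rho^2\Pr[\mathcal C]\to0$. ∎

## 6. Two qualifications to the original statements

Neither remark is used in the proofs above.

**The choice $D=K$ in Theorem A(i).** In rows 3 and 4, [1] specifies only the exponent $\delta^*$, that is, $D\doteq K$. For $r\le2/3$ every such $D$ works. Indeed, our bounds on $\mathcal A$ and $\mathcal B$ in these rows do not involve $D$. For $\mathcal C$, (2) gives the exponent $4(1-r-\ell)$. This is at least $d^*$ exactly when $3\ell\le2(1-r)$, which holds for $r\le 2/3$ since $\ell\le r(1-r)$.

For $r>2/3$ the exponent alone is not enough. Take $t=t^*$ and $D=K/2$. The box

$$1+X,\ 1+Y\in(K/2,K],\qquad \phi G_{12}\le K/2$$

lies in $\mathcal C$ and has exponent $4(1-r)^2<d^*$. So a specific choice such as $D=K$ is needed. The value of the DMT is unaffected.

**The comparison class for the outage gain.** Theorem 1 of [1] asserts that $\xi$ is a lower bound for all static protocols, with the source power constrained only on average over the frame. Its proof evaluates $I_{\rm cut}$, and Theorem B recovers that computation. I do not claim the bound for the whole class, because it is false there.

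To see this, take $t=1/2$, $e^{2R}=2$, $\phi=\alpha_1\rho$ and $D=\rho^{-1/2}$. Run DoQF with source power $2\alpha_0\rho$ in the first slot and $0$ in the second. The average source power is still $\alpha_0\rho$. The proof of Theorem B applies with two changes.

- The region $\Omega_s$ becomes $\{(1+2x)(1+z)\le2\}$. Its area is $\log2-\frac12=V(\frac12)$, as before.
- The region $\Omega_t$ becomes $\{1+2x+2y\le2\}$. Its area is $\frac18<\log2-\frac12$.

The resulting outage gain is strictly smaller than $\xi$.
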